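\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\F{{\mathbb F}}
\def\TT{{\mathbf T}}
\def\PP{{\mathcal P}}
\def\KK{{\mathcal K}}
\def\nn{{\mathfrak n}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Finite sums of orbits of operators commuting with the Volterra
operator are not weakly dense}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $T_1,\dots,T_k$ be bounded operators on $L_p([0,1],\K^d)$,
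$1\leq p<\infty$, commuting with the Volterra operator. Fix a finite
dimensional subspace $E$ and a number $N$. We prove that the set of
sums of $N$ vectors of the form $T_1^{n_1}\cdots T_k^{n_k}f$, $f\in
E$, has a nowhere dense weak closure, whose weakly compact subsets
have bounded topological dimension. A special case answers a question
of Shkarin. For one non-algebraic operator on $L_p[0,1]$, the set of
such sums is itself weakly closed. For one operator on $L_p[0,1]$ we
also show that $n+1$ functionals suffice to rule out
$n$-supercyclicity or cyclicity with support $n$, and that this
number is optimal.
\end{abstract}

\section{Introduction}

Throughout, the scalar field $\K$ is $\R$ or $\C$,
$\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. We write $L(X,Y)$ for the
bounded operators between Banach spaces $X$ and $Y$, and put
$L(X)=L(X,X)$, $X^*=L(X,\K)$. An operator is {\it algebraic} if a
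non-zero polynomial annihilates it. We fix $p\in[1,\infty)$,
abbreviate $L_p[0,1]$ to $L_p$ and denote the direct sum of $d$ copies
of this space by $L_p^d$. The Volterra operator
$$
Vf(x)=\int_0^x f(y)\,dy
$$
acts on $L_p^d$ coordinatewise.

For a tuple $\TT=(T_1,\dots,T_k)$ in $L(X)$ and $\alpha\in\Z_+^k$, let
$\TT^\alpha=T_1^{\alpha_1}\cdots T_k^{\alpha_k}$. Given $N\in\N$ and a
finite dimensional subspace $E$ of $X$, consider
$$
\Sigma_N(\TT,E)=\{\TT^{\alpha(1)}f_1+\dots+\TT^{\alpha(N)}f_N:
\alpha(j)\in\Z_+^k,\ f_j\in E\}.
$$
Several notions of linear dynamics ask for such a set to be dense. If
$N=\dim E=1$, the set is a {\it projective orbit}, and its density
means that the operator, or the commuting tuple, is {\it
supercyclic}. For a single operator, the case $N=1$, $\dim E=n$ gives
Feldman's {\it $n$-supercyclicity} \cite{f1}, and the case $N=n$,
$\dim E=1$ gives Enflo's {\it cyclicity with support $n$}, see
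\cite[Section~4]{s1}. Each notion has a weak version, in which only
density in the weak topology is required. Following Feldman
\cite{f2}, one can ask for still less: a set is {\it $m$-weakly dense}
if every surjective $\Phi\in L(X,\K^m)$ maps it onto a dense subset of
$\K^m$.

That $V$ is not supercyclic was shown in \cite{gm,lp}, and a proof of
the weak version is in \cite{ms}. It is also known that $V$ is not
$n$-supercyclic on $L_2$, see \cite[Section~13]{s3}. Shkarin
\cite{s1}, solving a problem of Le\'on-Saavedra and Piqueras-Lerena,
proved that no operator on $L_p$ commuting with $V$ is weakly
supercyclic. He asked whether a pair of such operators on $L_2$ can be
supercyclic or weakly supercyclic \cite[Problem~4.2]{s1}. The closest
later result that we know is also his \cite{s2}: no finite tuple of
convolutions with measures is weakly supercyclic. These convolutions
exhaust the commutant of $V$ for $p=1$, but not for $1<p<\infty$. Our
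first theorem covers the whole commutant, all values of $k$, $N$ and
$\dim E$, and any finite multiplicity.

\begin{theorem}\label{main}
Let $d,k,N\in\N$, let $T_1,\dots,T_k\in L(L_p^d)$ commute with $V$,
and let $E$ be a finite dimensional subspace of $X=L_p^d$. Then the
weak closure $Z$ of $\Sigma_N(\TT,E)$ has the following properties:
\begin{itemize}
\item[\rm(\ref{main}.1)] there are $m\in\N$ and a surjective
$\Phi\in L(X,\K^m)$ such that a non-zero polynomial vanishes on
$\Phi(Z)$;
\item[\rm(\ref{main}.2)] the weakly compact subsets of $Z$, with the
weak topology, have uniformly bounded covering dimension.
\end{itemize}
In particular, $Z$ is nowhere dense in both the norm and the weak
topology.
\end{theorem}

The operators $T_j$ need not commute with each other, although they
always do when $d=1$. The following consequence contains a negative
answer to Shkarin's question.

\begin{corollary}
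No commuting finite tuple of operators on $L_p^d$ that commute with
$V$ is weakly supercyclic. No operator on $L_p^d$ commuting with $V$
is weakly $n$-supercyclic or weakly cyclic with support $n$, for any
$n\in\N$.
\end{corollary}

For one operator on $L_p$, and for many tuples, taking the weak
closure adds no points at all.

\begin{theorem}\label{closed}
Let $T_1,\dots,T_k\in L(L_p)$ commute with $V$. Assume that $T_1$ is
not algebraic and that $T_j$ is quasinilpotent for $2\leq j\leq k$.
Then $\Sigma_N(\TT,E)$ is weakly closed for every $N\in\N$ and every
finite dimensional subspace $E$ of $L_p$.
\end{theorem}

If $T$ is algebraic, then $\Sigma_N(T,E)$ spans a finite dimensional
space. Hence the weak and norm closures of $\Sigma_N(T,E)$ coincide
for every $T\in L(L_p)$ commuting with $V$. Next we determine how many
functionals are needed to exclude the two classical properties.

\begin{theorem}\label{sharp}
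Let $T\in L(L_p)$ commute with $V$ and let $n\in\N$. Suppose that
either $N=1$ and $\dim E=n$, or $N=n$ and $\dim E=1$. Then some
surjective $\Phi\in L(L_p,\K^{n+1})$ maps $\Sigma_N(T,E)$ onto a
nowhere dense set. In both cases, $\Sigma_N(V,E)$ is $n$-weakly dense
for a suitable $E$.
\end{theorem}

For $n=1$ this says that two functionals already witness the theorem
of \cite{s1}.

We take from \cite{s1,s2} the idea of commuting the operators with
multiplication by the independent variable. We regard this
multiplication as a derivation of a ring of convolution quotients, as
in Mikusi\'nski's operational calculus \cite{mik}. The basic identity
of \cite{s1,s2} then becomes a first order linear differential
equation. We show that the elements of $\Sigma_N(\TT,E)$ satisfy
equations of higher order, and that these can be chosen in a compact
finite dimensional family in which no equation degenerates. The zero
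divisors of the ring are the main obstacle to this choice. The
following criterion then applies. Unlike the criterion in \cite{s1},
it needs no information on the geometry of the space.

\begin{theorem}\label{crit}
Let $X$ and $Y$ be Banach spaces, with $X$ separable and infinite
dimensional. Let $\KK$ be a non-empty compact subset of a finite
dimensional subspace $\PP$ of $L(X,Y)$. Suppose that there is
$n\in\Z_+$ such that $\dim\ker P\leq n$ for all $P\in\KK$. Then
$Z=\bigcup_{P\in\KK}\ker P$ is weakly closed and satisfies
{\rm(\ref{main}.1)} and {\rm(\ref{main}.2)}.
\end{theorem}

\section{Proof of main results}

The first lemma is a standard tool in the theory of locally linearly
dependent operators, see \cite{bs}. We include its short proof.

\begin{lemma}\label{lld}
Let $\PP$ be a finite dimensional space of linear maps from $X$ to
$Y$, and let $\dim\PP x$ attain its maximum at $x_0$. Then every
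$P\in\PP$ with $Px_0=0$ has finite rank.
\end{lemma}

\begin{proof}
Let $P_1x_0,\dots,P_rx_0$ be a basis of $\PP x_0$. Suppose that
$Px\notin\PP x_0$ for some $x$. For small $s\neq0$ the vectors
$P_1(x_0+sx),\dots,P_r(x_0+sx)$ and $Px=s^{-1}P(x_0+sx)$ are then
linearly independent, contrary to the maximality of $r$. Thus
$P(X)\subseteq\PP x_0$.
\end{proof}

\begin{lemma}\label{net}
Let $\PP\subseteq L(X,Y)$ be a finite dimensional subspace. Suppose
that a net $P_\nu$ converges to $P$ in $\PP$, that $x_\nu\to x$
weakly, and that $P_\nu x_\nu=0$ for all $\nu$. Then $Px=0$.
\end{lemma}

\begin{proof}
Write $P_\nu=\sum_i c_{i,\nu}B_i$ in a basis of $\PP$. For
$\phi\in Y^*$, the finite sum $\sum_i c_{i,\nu}\phi(B_ix_\nu)$ equals
$0$ and converges to $\phi(Px)$.
\end{proof}

\subsection{Proof of Theorem~\ref{crit}}

The set $Z$ is weakly closed by Lemma~\ref{net} and the compactness of
$\KK$.

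Let $r=\dim\PP x_0$ be the maximum of $\dim\PP x$. Choose
$P_1,\dots,P_r\in\PP$ and $\phi_1,\dots,\phi_r\in Y^*$ with
$\phi_a(P_bx_0)=\delta_{ab}$, and put
$\Delta(x)=\det(\phi_a(P_bx))_{a,b}$. The members of $\KK$ have
infinite rank. By Lemma~\ref{lld}, every $x\in Z$ therefore satisfies
$\dim\PP x<r$, and so $\Delta(x)=0$. As the coordinates of $\Phi$ take
a basis of the span of the functionals $\phi_a\circ P_b$. Then $\Phi$
is surjective and $\Delta$ is a polynomial in its coordinates. Since
$\Delta(x_0)=1$, we obtain (\ref{main}.1).

Let $K\subseteq Z$ be weakly compact. We give $K$ the weak topology,
which is metrizable because $X$ is separable. The condition
$\dim\PP x\leq j$ is expressed by the vanishing of determinants like
$\Delta$, so it defines a weakly closed set. Hence each
$K_j=\{x\in K:\dim\PP x=j\}$ is a countable union of compact sets.

Consider the map $x\mapsto{\mathcal A}(x)=\{P\in\PP:Px=0\}$ from $K_j$
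to the Grassmannian of subspaces of codimension $j$ in $\PP$. It is
continuous. Indeed, given $y\in K_j$, choose
$\psi_1,\dots,\psi_j\in Y^*$ such that the linear map
$P\mapsto(\psi_a(Px))_{a\leq j}$ has rank $j$ when $x=y$. For
$x\in K_j$ near $y$ this map still has rank $j$, so its kernel equals
${\mathcal A}(x)$ and depends continuously on $x$.

Each fibre of $\mathcal A$ lies in $\ker P$ for some $P\in\KK$, and so
has covering dimension at most $2n$. The Grassmannian has dimension at
most $(\dim\PP)^2$. By Hurewicz's theorem, the dimension of a compact
metric space does not exceed the dimension of a continuous metric
image plus the largest dimension of a fibre \cite[Theorem~VI.7]{hw}.
Thus all compact subsets of $K_j$ have dimension at most
$2n+(\dim\PP)^2$. The countable closed sum theorem
\cite[Theorem~III.2]{hw} gives the same bound for $K$. This proves
(\ref{main}.2).

\subsection{Differential equations in convolution quotients}

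The space $L_1$ is a commutative algebra under
$f\star g(x)=\int_0^xf(y)g(x-y)\,dy$. Let $\ell(f)$ be the largest
$\delta\in[0,1]$ such that $f=0$ almost everywhere on $[0,\delta]$.
Titchmarsh's theorem \cite{tit} states that
\begin{equation}\label{titch}
\ell(f\star g)=\min\{1,\ell(f)+\ell(g)\}.
\end{equation}
The functions $s$ with $\ell(s)=0$ therefore form a multiplicative set
without zero divisors. Let $Q$ be the unital $\K$-algebra of fractions
$f/s$ with such denominators. It contains $L_1$, and we write its
product as juxtaposition. Setting $\ell(f/s)=\ell(f)$ extends
(\ref{titch}) to $Q$.

Let $v\in L_1$ be the function identically equal to one, so that
$Vf=vf$. If $T\in L(L_p)$ commutes with $V$, then $VTf=(Tv)\star f$
for $f=V^jv$, and hence for all $f\in L_p$ by the density of
polynomials. Thus
\begin{equation}\label{symbol}
Tf=tf\quad\text{for all }f\in L_p,\qquad\text{where }t=(Tv)/v\in Q.
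\end{equation}

The formula $Df(x)=xf(x)$ defines a derivation of $(L_1,\star)$, which
extends to $Q$ by the quotient rule. Note that $Dv=v^2$. Put
$\tau_\delta=\chi_{[\delta,1]}/v$ for $0\leq\delta<1$, and
$\tau_\delta=0$ for $\delta\geq1$. Multiplication by $\tau_\delta$
shifts a function to the right by $\delta$. Consequently
$$
\tau_\delta\tau_\epsilon=\tau_{\delta+\epsilon},\qquad
D\tau_\delta=\delta\tau_\delta,
$$
and each non-zero $h\in Q$ is the product of $\tau_{\ell(h)}$ and an
invertible element. In particular,
$\tau_\delta Q=\{h:\ell(h)\geq\delta\}$ for $\delta\leq1$. The ideal
$\nn=\bigcup_{\delta>0}\tau_\delta Q$ consists of nilpotent elements,
and all other elements are invertible. So $\F=Q/\nn$ is a field of
characteristic zero.

The next lemma is a truncated form of the classical fact that the
algebraic derivative of operational calculus annihilates only the
scalars.

\begin{lemma}\label{const}
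If $q\in Q$, $0<\epsilon\leq1$ and $\ell(Dq)\geq\epsilon$, then
$\ell(q-c)\geq\epsilon$ for some $c\in\K$.
\end{lemma}

\begin{proof}
Write $q=f/s$ with $\ell(s)=0$. Multiplying $f$ and $s$ by $v$, we may
assume that both are continuous. The ideal $\tau_\epsilon Q$ is
$D$-invariant and contains $Dq$. By the Leibniz rule it contains
$D^jf-qD^js$, and hence $sD^jf-fD^js$, for every $j\in\Z_+$. That is,
$$
\int_0^xy^j\bigl(f(y)s(x-y)-s(y)f(x-y)\bigr)\,dy=0
\qquad(0\leq x\leq\epsilon,\ j\in\Z_+).
$$
It follows that $f(y)s(z)=s(y)f(z)$ whenever $y,z\geq0$ and
$y+z\leq\epsilon$. Choose $z_i\in(0,\epsilon)$ decreasing to $0$ with
$s(z_i)\neq0$. Then $f=c_is$ on $[0,\epsilon-z_i]$ for some scalars
$c_i$. These scalars all coincide, because $\ell(s)=0$.
\end{proof}

To handle matrices we need to adjoin their eigenvalues to $Q$. A
finite extension $\F'$ of $\F$ has the form $\F[z]/(\bar\mu)$ with
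$\bar\mu$ monic and irreducible. Lift $\bar\mu$ to a monic
$\mu\in Q[z]$ of degree $r$, and put
$$
R=Q[z]/(\mu).
$$
This is a free $Q$-module with basis $1,\zeta,\dots,\zeta^{r-1}$,
where $\zeta$ is the class of $z$. The choice $\F'=\F$ gives $R=Q$.
The ideal $\nn R=\bigcup_{\delta>0}\tau_\delta R$ consists of
nilpotent elements, and $R/\nn R=\F'$. Hence all elements outside
$\nn R$ are invertible. One of them is $\mu'(\zeta)$, since $\bar\mu$
is separable. Therefore $D$ extends to a derivation of $R$ with
$D\zeta=-\mu^D(\zeta)/\mu'(\zeta)$, where $\mu^D$ is obtained by
applying $D$ to the coefficients of $\mu$.

The ideals $\tau_\delta R$ are $D$-invariant. If $h\in R$ is non-zero
and $\delta$ is the least value of $\ell$ on its coordinates, then
$h=\tau_\delta u$ with $u$ invertible, and $Dh=(\delta+u^{-1}Du)h$.
Thus
\begin{equation}\label{logder}
\text{for every $h\in R$ there is $b\in R$ such that $Dh=bh$.}
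\end{equation}

A {\it differential operator} is a map $P=a_nD^n+\dots+a_1D+a_0$ on
$R$ with $a_i\in R$. We call it {\it regular of order $n$} if it has
such a representation with $a_n$ invertible. A product of regular
operators is regular, and the orders add.

\begin{lemma}\label{kernel}
If $P$ is regular of order $n$, then $\dim_\K(Q\cap\ker P)\leq n$.
\end{lemma}

\begin{proof}
We may assume that $a_n=1$. Taking the first coordinate of the
equation $Py=0$, $y\in Q$, in the basis $1,\zeta,\dots,\zeta^{r-1}$,
we may also assume that $R=Q$. We use induction on $n$, the case $n=0$
being trivial.

Let $H\neq\{0\}$ be a finite dimensional subspace of $\ker P$. In a
basis of $H$ choose the vector $y$ with the least value of $\ell$.
Then $H\subseteq Qy$. Take $b$ with $Dy=by$, and divide to get
$P=P_1(D-b)+a$, where $a\in Q$ and $P_1$ is monic of order $n-1$.
Since $ay=0$, we have $aH=\{0\}$, and so $(D-b)H\subseteq\ker P_1$.

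If $qy\in H$ is annihilated by $D-b$, then $yDq=0$, whence
$\ell(Dq)\geq1-\ell(y)>0$. By Lemma~\ref{const}, $qy=cy$ for a scalar
$c$. Thus the kernel of $D-b$ in $H$ is $\K y$, and
$\dim H\leq1+(n-1)$.
\end{proof}

Differential operators give rise to bounded ones as follows. Let $\PP$
be a finite dimensional space of differential operators, and identify
$R$ with $Q^r$. Choose a common denominator $s\in L_1$, $\ell(s)=0$,
for the coordinates of all coefficients of a basis of $\PP$. Since $D$
is bounded on $L_p$, the formula
\begin{equation}\label{tilde}
\widetilde Pf=sPf
\end{equation}
defines a linear map $P\mapsto\widetilde P$ from $\PP$ to
$L(L_p,L_1^r)$, and $\ker\widetilde P=L_p\cap\ker P$.

A {\it split operator} of order $n\geq0$ is a product
$L=(D-b_n)\cdots(D-b_1)$, $b_i\in R$, with a fixed factorization. For
$w\in R$ put
$$
L^w=(D-b_n-w)\cdots(D-b_1-w).
$$
The Leibniz rule gives
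\begin{equation}\label{twist}
L^w(sh)=sL^{w-u}h\qquad\text{whenever }s,u,h\in R\text{ and }Ds=us.
\end{equation}
When $w$ ranges over a finite dimensional real subspace of $R$, the
operator $L^w$ is a polynomial of degree at most $n$ in the
coordinates of $w$. Its homogeneous part of degree $n$ is
multiplication by $(-w)^n$. In particular, these operators $L^w$ span
a finite dimensional space.

\begin{lemma}\label{ann}
Let $G$ be a finite dimensional $\K$-subspace of $R$.
\begin{itemize}
\item[\rm(\ref{ann}.1)] Some split operator $L_G$ of order at most
$\dim G$ vanishes on $G$. If $R=Q$, then $L_G$ has order $\dim G$ and
$\ker L_G=G$.
\item[\rm(\ref{ann}.2)] If $W_0$ is a finite dimensional real subspace
of $\nn R$, then there is a split operator $L$ such that $L^w$
vanishes on $G$ for every $w\in W_0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $G=\{0\}$, take the identity. Otherwise (\ref{logder}) provides $b$
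such that $(D-b)G$ has smaller dimension than $G$, and induction gives
$L_G$. The rest of (\ref{ann}.1) follows from Lemma~\ref{kernel}.

Choose $\delta>0$ with $W_0\subseteq\tau_\delta R$. Define finite
dimensional spaces by
$$
G_0=G,\qquad G_{j+1}=\spann\{L_{G_j}^wh:w\in W_0,\ h\in G_j\}.
$$
For $w\in W_0$, the operators $D-b-w$ and $D-b$ induce the same map on
$\tau_{j\delta}R/\tau_{(j+1)\delta}R$. Hence so do $L_{G_j}^w$ and
$L_{G_j}$. Since the latter vanishes on $G_j$, induction shows that
$G_j\subseteq\tau_{j\delta}R$. Thus $G_J=\{0\}$ once $J\delta\geq1$,
and $L=L_{G_{J-1}}\cdots L_{G_0}$ has the required property.
\end{proof}

It is classical that sums of solutions of linear differential
equations again satisfy such an equation. The next lemma, which is the
central step of the paper, makes this uniform and controls the
limiting equations.

\begin{lemma}\label{key}
Let $N\in\N$, let $G$ be a finite dimensional $\K$-subspace of $R$,
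let $W$ be a finite dimensional real subspace of $R$, and put
$W_0=W\cap\nn R$. There are $n\in\Z_+$, a compact subset $\KK$ of a
finite dimensional space of differential operators, and a map
$P:W^N\to\KK$ such that
\begin{itemize}
\item[\rm(\ref{key}.1)] every member of $\KK$ is regular of order at
most $n$;
\item[\rm(\ref{key}.2)] if $s_j\in R$, $u_j\in W$ and $Ds_j=u_js_j$
for $1\leq j\leq N$, then $P(u_1,\dots,u_N)$ vanishes on
$s_1G+\dots+s_NG$;
\item[\rm(\ref{key}.3)] along a net on which every $u_j$ tends to
infinity in $W/W_0$, each cluster point of $P(u_1,\dots,u_N)$ is
multiplication by an invertible element of $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $W=W_1\oplus W_0$, fix a norm on $W_1$, and let $\pi$ be the
projection onto $W_1$ along $W_0$. All non-zero elements of $W_1$ are
invertible. Put $G_1=G$. Given $G_i$, let $L_i$ be the operator
supplied by (\ref{ann}.2) for $G_i$ and $W_0$, let $n_i$ be its order,
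and define the finite dimensional space
$$
G_{i+1}=\spann\{L_i^wh:w\in W,\ h\in G_i\}.
$$
Set
$$
P(u_1,\dots,u_N)=\Bigl(\prod_{i=1}^N(1+\|\pi u_i\|)^{-n_i}\Bigr)
L_N^{\pi u_N}\cdots L_1^{\pi u_1}.
$$
By (\ref{twist}), $L_i^{\pi u_i}$ maps $s_jG_i$ into $s_jG_{i+1}$ for
all $i,j$. It vanishes on $s_iG_i$, because $\pi u_i-u_i\in W_0$. So
the first $j-1$ factors to act take $s_jG$ into $s_jG_j$, and the next
one takes it to zero. This proves (\ref{key}.2).

If $w\in W_1$, $\|w\|\to\infty$ and $w/\|w\|\to\omega$, then
$(1+\|w\|)^{-n_i}L_i^w$ converges to multiplication by the invertible
element $(-\omega)^{n_i}$. Hence
$$
\KK_i=\{(1+\|w\|)^{-n_i}L_i^w:w\in W_1\}\cup
\{(-\omega)^{n_i}:\omega\in W_1,\ \|\omega\|=1\}
$$
is a compact subset of a finite dimensional space, and it consists of
regular operators of order at most $n_i$. Composition is multilinear,
and therefore continuous on finite dimensional spaces. Thus the set of
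products $\KK=\KK_N\cdots\KK_1$ is compact and satisfies (\ref{key}.1)
with $n=n_1+\dots+n_N$. To obtain (\ref{key}.3), pass to a further
subnet on which all the directions $\pi u_i/\|\pi u_i\|$ converge.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The entries of the operator matrix of $T_i$ commute with $V$. By
(\ref{symbol}), we may regard $T_i$ as a $d\times d$ matrix over $Q$.
Let $\F'$ be a finite extension of $\F$ containing all eigenvalues of
the reductions of $T_1,\dots,T_k$ modulo $\nn$, and let $R$ be the
corresponding ring.

Fix $i$ and write $T=T_i$. Lift the distinct eigenvalues of the
reduction of $T$ to elements $\lambda_l\in R$, lifting $0$ to $0$.
Each $\lambda_l$ is zero or invertible, and $\lambda_l-\lambda_{l'}$
is invertible for $l\neq l'$. By the Cayley--Hamilton theorem over
$\F'$, all entries of $\prod_l(T-\lambda_l)^d$ lie in $\tau_\delta R$
for some $\delta>0$. Hence $\prod_l(T-\lambda_l)^J=0$ for some
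$J\in\N$.

The polynomials $(z-\lambda_l)^J$ generate pairwise comaximal ideals
of $R[z]$. By the Chinese remainder theorem there are $C_l\in R[T]$
with $\sum_lC_l=I$ and $(T-\lambda_l)^JC_l=0$. If $\lambda_l$ is
invertible, then
$$
T^aC_l=\lambda_l^a\sum_{j=0}^{J-1}\binom aj\lambda_l^{-j}
(T-\lambda_l)^jC_l\qquad(a\in\Z_+).
$$
If $\lambda_l=0$, then $T^aC_l$ takes only finitely many values. Let
$\Lambda_i$ consist of $1$ and the non-zero $\lambda_l$. We have shown
that there is a finite dimensional $\K$-subspace $H_i$ of $R$ such
that, for every $a\in\Z_+$, the entries of $T_i^a$ belong to
$\sum_{\lambda\in\Lambda_i}\lambda^aH_i$.

Let $G$ be the span of the products $h_1\cdots h_kf$, where
$h_i\in H_i$ and $f$ is a coordinate of a vector in $E$. This space is
finite dimensional. Put $\Lambda=\bigcup_i\Lambda_i$ and
$N'=N\prod_i|\Lambda_i|$. Multiplying out the matrices, we see that
each coordinate of each vector in $\Sigma_N(\TT,E)$ lies in a space
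$s_1G+\dots+s_{N'}G$, where the $s_j$ are products of elements of
$\Lambda$. The elements $s_j^{-1}Ds_j$ all belong to
$$
W=\spann_\R\{\lambda^{-1}D\lambda:\lambda\in\Lambda\}.
$$
Apply Lemma~\ref{key} to $N'$, $G$ and $W$. In the notation of
(\ref{tilde}), each vector in $\Sigma_N(\TT,E)$ is annihilated by an
operator
$$
\widetilde P_1\oplus\dots\oplus\widetilde P_d,
\qquad P_1,\dots,P_d\in\KK.
$$
These operators form a compact subset of a finite dimensional space of
bounded operators on $L_p^d$ with values in a power of $L_1$. By
Lemma~\ref{kernel}, their kernels have dimension at most $nd$.
According to Theorem~\ref{crit}, the union of the kernels is weakly
closed and satisfies (\ref{main}.1) and (\ref{main}.2). It contains
$Z$, which therefore has the same two properties.

Finally, $\Phi$ is an open map, and the zero set of a non-zero
polynomial has empty interior. So the weakly closed set $Z$ contains
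no ball, and it is nowhere dense in both topologies.

\subsection{Proof of Theorem~\ref{closed}}

From now on $R=Q$. Let $T\in L(L_p)$ commute with $V$, and let $t$ be
given by (\ref{symbol}). If $Dt$ is nilpotent, then so is $t-c$ for
some $c\in\K$, by Lemma~\ref{const}. Since an element of $Q$ is either
nilpotent or invertible, we conclude that
\begin{equation}\label{nonalg}
\text{if $T$ is not algebraic, then $t$ and $Dt$ are invertible in
$Q$.}
\end{equation}

For convolutions with measures, the next lemma is the main lemma of
\cite[Section~3.1]{s2}. We adapt the proof given there, using
approximate eigenvectors to reach the whole commutant.

\begin{lemma}\label{laplace}
Let $T_1,\dots,T_n\in L(L_p)$ be non-nilpotent operators commuting
with $V$, at least one of them quasinilpotent, and let $t_j\in Q$ be
given by $(\ref{symbol})$. Then $\sum_j\theta_jt_j^{-1}Dt_j$ is
invertible for all $\theta_1,\dots,\theta_n>0$.
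\end{lemma}

\begin{proof}
After complexification and scaling, we may assume that $\K=\C$ and
that all $\theta_j\geq1$. Extend $f_j=T_jv$ by zero to $[0,\infty)$,
and note that $\ell(f_j)=0$. Write
$\widehat f(s)=\int_0^\infty f(x)e^{-sx}\,dx$ and
$F_j(s)=s\widehat f_j(s)$. Choose a ray $s=\rho e^{i\vartheta}$,
$\rho>0$, with $|\vartheta|<\pi/2$, on which none of the entire
functions $F_j$ vanishes.

The function $e_s(x)=e^{sx}$ satisfies $e_s=v+sVe_s$. Hence
$T_je_s=f_j+sf_j\star e_s$, and
$$
(T_je_s-F_j(s)e_s)(x)=f_j(x)-s\int_x^1f_j(y)e^{s(x-y)}\,dy.
$$
As $\rho\to\infty$, the $L_p$-norm of the right side is $O(\rho)$,
whereas $\|e_s\|_p$ grows exponentially. Thus $F_j$ is bounded on the
ray, and its cluster values at infinity belong to the spectrum of
$T_j$. Since some $T_j$ is quasinilpotent,
$$
\psi(\rho)=\prod_{j=1}^n|F_j(\rho e^{i\vartheta})|^{\theta_j}\to0
\qquad(\rho\to\infty).
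$$

Suppose that the sum in the statement is nilpotent. We have
$t_j^{-1}Dt_j=f_j^{-1}Df_j-v$. Therefore the function
$$
h=\sum_{j=1}^n\theta_j\,f_1*\dots*f_{j-1}*(Df_j-Vf_j)*f_{j+1}*\dots*f_n
$$
vanishes near $0$. Here $D$, $V$ and the convolution $*$ are taken on
$[0,\infty)$. The function $h$ is locally integrable and eventually
constant, so $\widehat h$ decays exponentially on the ray. Moreover,
$\widehat h=-\widehat f_1\cdots\widehat f_n\sum_j\theta_jF_j'/F_j$,
whence
$$
|\psi'(\rho)|\leq\rho^n|\widehat h(s)|\prod_{j=1}^n|F_j(s)|^{\theta_j-1}.
$$
So $\psi'$ decays exponentially. As $\psi\to0$, the same is true of
$\psi$. The $F_j$ are bounded, so
$|F_1\cdots F_n|^{\max\theta_j}=O(\psi)$. It follows that $\widehat g$
decays exponentially on the ray, where $g=f_1*\dots*f_n$.

On the other hand, every non-zero integrable $g$ with compact support
satisfies the indicator formula \cite{lev}
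$$
\limsup_{\rho\to\infty}\rho^{-1}\log|\widehat g(\rho e^{i\vartheta})|
=-\cos\vartheta\cdot\inf\supp g.
$$
In our case $\inf\supp g=0$ by (\ref{titch}), a contradiction.
\end{proof}

We turn to the theorem. Let $t_i\in Q$ correspond to $T_i$, and choose
$w_i$ with $Dt_i=w_it_i$. Put $W=\spann_\R\{w_1,\dots,w_k\}$,
$W_0=W\cap\nn$, and $w_\theta=\sum_i\theta_iw_i$ for $\theta\in\R^k$.
Then $t^\alpha=t_1^{\alpha_1}\cdots t_k^{\alpha_k}$ satisfies
$Dt^\alpha=w_\alpha t^\alpha$.

Let $S$ be the set of those $i$ for which $t_i$ is invertible. Suppose
that $\theta\neq0$ has non-negative coordinates and is supported in
$S$. Then $w_\theta\notin W_0$: this follows from (\ref{nonalg}) if
the support is $\{1\}$, and from Lemma~\ref{laplace} otherwise. By
compactness, the norm of $w_\theta$ in $W/W_0$ is at least $c|\theta|$
for all such $\theta$, with some $c>0$. On the set
$\Gamma=\{\alpha\in\Z_+^k:t^\alpha\neq0\}$, the coordinates $\alpha_i$
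with $i\notin S$ are bounded. Hence
\begin{equation}\label{proper}
w_\alpha\to\infty\ \text{ in }W/W_0\qquad
\text{as }|\alpha|\to\infty,\ \alpha\in\Gamma.
\end{equation}

Let $g$ be the weak limit of a net
$g_\nu=\sum_{j=1}^Nt^{\alpha(j,\nu)}f_{j,\nu}$ with $f_{j,\nu}\in E$.
Writing zero terms as $t^0\cdot0$, we may assume that
$\alpha(j,\nu)\in\Gamma$. Pass to a subnet and reorder the terms so
that $|\alpha(j,\nu)|\to\infty$ for $j\leq N_1$, while
$\alpha(j,\nu)=\alpha(j)$ is constant for $j>N_1$. The finite
dimensional space
$$
H=\sum_{j>N_1}t^{\alpha(j)}E
$$
is contained in $\Sigma_N(\TT,E)$, so it suffices to prove that
$g\in H$. This is clear if $N_1=0$.

Let $N_1\geq1$. By (\ref{ann}.1) there is a split operator $L$ with
$\ker L=H$. Put $G=\spann\{L^wf:w\in W,\ f\in E\}$. By (\ref{twist}),
$$
Lg_\nu\in t^{\alpha(1,\nu)}G+\dots+t^{\alpha(N_1,\nu)}G.
$$
Apply Lemma~\ref{key} to $N_1$, $G$ and $W$. The operators
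$P_\nu=P(w_{\alpha(1,\nu)},\dots,w_{\alpha(N_1,\nu)})$ satisfy
$P_\nu Lg_\nu=0$. By (\ref{proper}) and (\ref{key}.3), a subnet of
$P_\nu$ converges to multiplication by an invertible $a\in Q$. The
operators $P_\nu L$ lie in a finite dimensional space, so
(\ref{tilde}) and Lemma~\ref{net} give $aLg=0$. Thus $g\in\ker L=H$.

\subsection{Proof of Theorem~\ref{sharp}}

If $T$ is algebraic, take any surjective $\Phi$ that vanishes on the
finite dimensional span of $\Sigma_N(T,E)$. Otherwise $t$ and
$w=t^{-1}Dt$ are invertible, by (\ref{nonalg}). We construct regular
operators $A_0,\dots,A_n$ of orders $0,\dots,n$, and a countable
compact set $\KK$ of regular operators in their span, such that each
vector of $\Sigma_N(T,E)$ is annihilated by a member of $\KK$.

If $N=1$ and $\dim E=n$, let $L$ be a split operator of order $n$ with
kernel $E$. Expand $L^{zw}=\sum_{i=0}^nz^{n-i}A_i$ for $z\in\R$. Then
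$A_i$ has order $i$ and leading coefficient $\binom ni(-w)^{n-i}$. By
(\ref{twist}), $L^{jw}$ vanishes on $T^jE$. We take
$$
\KK=\{(1+j)^{-n}L^{jw}:j\in\Z_+\}\cup\{A_0\}.
$$

If $N=n$ and $E=\K f$, choose $b$ with $Df=bf$ and put
$A=w^{-1}(D-b)$. Then $A(t^jf)=jt^jf$. We take $A_i=A^i$, and let
$\KK$ consist of all products of $n$ factors from the commuting
compact set $\{(1+j)^{-1}(j-A):j\in\Z_+\}\cup\{1\}$.

In either case, each non-trivial linear combination of the $A_i$ is
regular. By Lemma~\ref{kernel}, the corresponding combination of the
$\widetilde A_i\in L(L_p,L_1)$ has infinite rank, and so does its
adjoint. Lemma~\ref{lld}, applied to the adjoints, gives
$\phi\in L_1^*$ for which the functionals $\phi\circ\widetilde A_i$
are linearly independent. They are the coordinates of a surjective
$\Phi\in L(L_p,\K^{n+1})$, and
$$
\Phi(\Sigma_N(T,E))\subseteq\bigcup_{c\in C}
\Bigl\{y\in\K^{n+1}:\sum_{i=0}^nc_iy_i=0\Bigr\},
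\qquad C=\Bigl\{c:\sum_{i=0}^nc_iA_i\in\KK\Bigr\}.
$$
The set $C$ is countable and compact, and $0\notin C$. So the union is
a closed set made of countably many hyperplanes, and it is nowhere
dense.

It remains to prove the last assertion. Let $\Phi\in L(L_p,\K^n)$ be
surjective. The vectors $\Phi(V^jv)$ span $\K^n$, so some $n$ of them
do. Hence $\Phi(\Sigma_n(V,\K v))=\K^n$.

For the case $N=1$, let $E$ be the space of polynomials of degree less
than $n$, so that $V^jE=\spann\{x^j,\dots,x^{j+n-1}\}$. Complexifying
$\Phi$ if necessary, consider the bounded holomorphic map
$F(z)=\Phi(x^z)$ on the half-plane $\operatorname{Re}z>0$. Let $r$ be
the largest number such that $F(z),\dots,F(z+r-1)$ are linearly
independent for some $z$. They are then independent for all $z$
outside a countable set. Choose $z_0>0$ such that $z_0+\Z_+$ avoids
this set. Each $F(z_0+j)$ with $j\geq r$ lies in the span of its $r$
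predecessors, so all the $F(z_0+j)$ lie in a space of dimension $r$.
The functions $x^{z_0+j}$ span a dense subspace of $L_p$, whence
$r=n$.

Thus $\det(F(z),\dots,F(z+n-1))$ is a non-zero bounded holomorphic
function on the half-plane. By the Blaschke condition it cannot vanish
on all of $\N$. Hence $\Phi(V^jE)=\K^n$ for some $j$, and the proof is
finished.

\section{Operators with larger orbits}

In this section we test the hypotheses of the main results. We begin
with the two assumptions of Theorem~\ref{closed}, neither of which can
be omitted.

\begin{example}
The projective orbits of $v$ under the algebraic operator
$I+\tau_{1/2}$ and under the pair $(e^V,e^{-\sqrt2V})$ are not norm
closed.
\end{example}

\begin{proof}
Since $(I+\tau_{1/2})^j=I+j\tau_{1/2}$, the vector $\tau_{1/2}v$ lies
in the closure of the first orbit but not in the orbit. The set
$\Z_+-\sqrt2\,\Z_+$ is dense in $\R$, so the closure of the second
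orbit contains $e^{sV}v$ for every real $s$. These vectors are
pairwise non-proportional, while the orbit is a countable union of
lines.
\end{proof}

Next, the bound in Theorem~\ref{sharp} does not extend to tuples.

\begin{example}\label{triple}
Let $\K=\C$. The projective orbit of $v$ under
$(e^V,e^{iV},e^{-(\sqrt2+i\sqrt3)V})$ is $2$-weakly dense in $L_p$.
\end{example}

\begin{proof}
By Kronecker's theorem, the closure of this orbit contains $ce^{sV}v$
for all $c,s\in\C$. Let $\phi_1,\phi_2\in L_p^*$ be linearly
independent. As $v$ is cyclic for $V$, the entire functions
$\phi_1(e^{sV}v)$ and $\phi_2(e^{sV}v)$ are linearly independent.
Their quotient is a non-constant meromorphic function on $\C$, and so
has dense range. Hence $(\phi_1,\phi_2)$ maps the orbit onto a dense
subset of $\C^2$.
\end{proof}

In Theorem~\ref{main}, the ordered products $\TT^\alpha$ cannot be
replaced by arbitrary words.

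\begin{example}
There is a finitely generated group of operators on $L_p^2$, commuting
with $V$, that has a norm dense orbit.
\end{example}

\begin{proof}
Let $\Gamma$ be a finitely generated dense additive subgroup of $\K$,
and put
$$
U(A)=\begin{pmatrix}I&A\\0&I\end{pmatrix},\qquad
U'(A)=\begin{pmatrix}I&0\\A&I\end{pmatrix},\qquad
B=\begin{pmatrix}I+V&0\\0&I\end{pmatrix}.
$$
The group generated by $B$ and all $U(cI)$, $U'(cI)$ with $c\in\Gamma$
is finitely generated. Conjugation by powers of $B$ shows that it
contains $U(c(I+V)^j)$ and $U'(c(I+V)^j)$. Hence it contains $U(q(V))$
and $U'(q(V))$ for each polynomial $q$ with coefficients in $\Gamma$.
The orbit of $(v,0)$ therefore contains all vectors $(v+q_2(V)g,g)$
with $g=q_1(V)v$, where $q_1,q_2$ are such polynomials. These $g$ are
dense in $L_p$, and each non-zero one is a polynomial and so is cyclic
for $V$. Thus the orbit is dense.
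\end{proof}

The finiteness of $d$ is needed as well. Twice the backward shift on
$\ell_2$, applied pointwise on $L_p([0,1],\ell_2)$, commutes with $V$
and has a dense orbit by Kitai's criterion. Nor can $N$ be allowed to
grow, however slowly. If $\nu(j)\to\infty$, the sums
$\sum_{j\in J}c_jV^jv$ with $|J|\leq\nu(\min J)$ form a weakly dense
set. Indeed, every tail of $\{V^jv\}$ spans a dense subspace, so a
surjective $\Phi\in L(L_p,\K^m)$ maps some $m$ vectors of that tail
onto a basis.

\section{Concluding Remarks}

\noindent{\bf 1.} Let $T\in L(X)$. The first hypothesis of
\cite[Theorem~1.4]{s1} asks for $M\in L(X)$ such that $S=TM-MT$
commutes with $T$, and such that for every cyclic vector $u$ and every
$y\in X$ there are $B,C$ commuting with $T$ for which $CS\neq0$ and
$Cy=Bu$. That theorem uses a second, geometric hypothesis to exclude
weak supercyclicity. The second hypothesis can be dropped.

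To see this, take a cyclic $u$ and $y=Mu$. The identity
$T^{j+1}M-MT^{j+1}=(j+1)ST^j$, used in \cite{s1}, gives
$$
(B-CM)T(T^ju)=(j+1)CS(T^ju).
$$
Choose $h\in X^*$ with $\phi=h\circ CS\neq0$, and let
$\psi=h\circ(B-CM)T$. The projective orbit of $u$ lies in the weakly
closed set $\{|\phi|\leq|\psi|\}$. This set is proper unless $\phi$
and $\psi$ are proportional. In that case $\phi(T^ju)\neq0$ for at
most one $j$, so the orbit lies in the union of a closed hyperplane
and a line. This union is also proper, since $S\neq0$ forces
$\dim X>1$.

\medskip

\noindent{\bf 2.} Lemma~\ref{key} requires only that the logarithmic
derivatives lie in a finite dimensional space. The element
$t_z\in Q$ of the Riemann--Liouville operator $V^z$,
$\operatorname{Re}z>0$, satisfies $Dt_z=zvt_z$. Taking $W=\C v$, we
obtain the conclusions of Theorem~\ref{main} for the set of sums
$V^{z_1}f_1+\dots+V^{z_N}f_N$ with $f_j\in E$. For $N=\dim E=1$, weak
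nowhere density in $L_1$ was proved in \cite[Proposition~1.4]{s2}.

\medskip

\noindent{\bf 3.} We do not claim that our proof gives the best
constants in Theorem~\ref{main}. The optimal number of functionals has
been found only in the two cases of Theorem~\ref{sharp}, and
Example~\ref{triple} shows that tuples can require more.

\begin{problem}
Let $T\in L(L_p)$ commute with $V$, and let $N\geq2$ and
$\dim E\geq2$. Can $\Sigma_N(T,E)$ be $(N\dim E+1)$-weakly dense? How
many functionals are needed for the projective orbits of $k$-tuples?
\end{problem}

\end{document}
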